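\documentclass[aps,prb,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Theory of optimal reservoir assistance in the pulsed condensation of exciton polaritons in organic microcavities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far a vibronic or other dark reservoir can lower the polariton condensation threshold in a reaction/diffusion model of an organic microcavity. If exciton loss is linear, no reservoir gives a threshold below that of the impulsively pumped bare cavity. If excitons annihilate in pairs, a reservoir helps precisely when the required logarithmic gain $G$ exceeds a critical value, and it can then reduce the threshold from exponential to linear in $G$. We find the exact lowest threshold for impulsive pumping over all reservoirs obeying detailed balance, with any number of modes and any rates. A single rapidly exchanging mode at a specific temperature approaches this limit. No other reservoir or pulse shape improves on it by more than a factor of 1.55.
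\end{abstract}

\maketitle

\section{Introduction}

Polariton condensation, first established in inorganic microcavities,\cite{Kasprzak} is now observed in a range of molecular materials.\cite{KC,Review} Two features distinguish the molecular systems. Their excitons exchange population with vibronic, triplet and trap states, and at the densities needed for condensation they annihilate in pairs. Annihilation has long been recognized as an obstacle to low thresholds\cite{Akselrod} and remains under study.\cite{Sokolovskii}

Bittner, Zaster and Silva (BZS) coupled a Gross--Pitaevskii equation to an exciton gas and to one ``vibron'' reservoir.\cite{BZS} Their simulations showed a pulsed threshold that falls as the lattice is warmed. They concluded that the reservoir lowers the critical pumping, and suggested that further modes, or triplets, would also help. Later theories address how vibrations produce gain. Mazza \emph{et al.} computed the vibronically assisted scattering rate and solved rate equations that include annihilation,\cite{Mazza} and similar equations have been fitted to ultrafast data.\cite{Kumar} Threshold diagrams have been computed for Holstein-type models.\cite{Strashko,Fowler} Rigorous work on the condensate equations has treated a single exciton reservoir.\cite{Antonelli} These studies analyze given models. To our knowledge, none determines the lowest threshold that a storage reservoir can produce.

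In this paper we solve that problem. We first show that the temperature effect found by BZS is a partial recovery of the bare threshold. A true reduction requires nonlinear loss: the reservoir holds the excitation while the exciton density stays low enough to limit annihilation. It is familiar that spreading an excitation over time reduces bimolecular loss, and triplet upconversion has been used to aid optical gain.\cite{Nakanotani} Our contribution is the exact optimum, Eq.~(\ref{opt}), with a proof that no multimode thermal reservoir can beat it. All results are analytical.

\section{Theoretical reaction/diffusion model}

Let $\phi$ be the condensate amplitude, $u_0=S$ the exciton density, and $u_1,\dots,u_J$ the reservoir densities. We take
\begin{align}
i\partial_t\phi={}&-\eta\nabla^2\phi+\Big[g|\phi|^2+g_RS+\tfrac i2(rS-\gamma)\Big]\phi,\label{gp}\\
\partial_tu_j={}&D_j\nabla^2u_j+(Qu)_j-\Lambda_j\nonumber\\
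&+\delta_{j0}\big[p-\ell(S)-rS|\phi|^2\big].\label{rd}
\end{align}
Here $p\ge0$ is the pump, $r$ the stimulated scattering coefficient, $\gamma$ the polariton decay rate, and $D_j\ge0$. The exciton loss is
\begin{equation}
\ell(S)=\gamma_SS+\alpha S^2,
\end{equation}
where $\gamma_S,\alpha\ge0$ are not both zero. The rate matrix $Q$ has nonnegative off-diagonal entries and columns that sum to zero. The $\Lambda_j\ge0$ are arbitrary further losses, such as reservoir decay. We consider smooth solutions with $u_j\ge0$ in a periodic box, with no excitation present before the pump.

We call the reservoir \emph{thermal} if $Q_{jm}\pi_m=Q_{mj}\pi_j$ for some positive weights $\pi_j$. The BZS model has $J=1$ and $\alpha=g_R=\Lambda_j=0$, with capture rate $Q_{10}=k$ and release rate $Q_{01}=k_1=ke^{-\delta/k_BT}$. The gap $\delta$ between exciton and vibron is tuned by the cavity cut-off.

Following BZS, we represent spontaneous scattering by a small seed. With $M=\int|\phi|^2dx$, define the amplification
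\begin{equation}
\mathcal A=\sup_{t\ge0}\ln\frac{M(t)}{M(0)} .
\end{equation}
A pulse produces a condensate if it amplifies the seed by a prescribed factor $e^G$. We measure the pump by $N=\int\bar p\,dt$, where $\bar p(t)=\max_xp(x,t)$. An \emph{impulsive} pump deposits its excitons at $t=0$, and then $N=\max_xS(x,0)$. The threshold $N_c$ is the infimum of the $N$ that produce a condensate.

The spatial problem is controlled by the uniform system
\begin{equation}
\dot{\bar u}_j=(Q\bar u)_j+\delta_{j0}\big[\bar p-\ell(\bar S)\big],\label{ode}
\end{equation}
with $\bar S(0)=N$ for an impulsive pump. Indeed, $w_j=\bar u_j-u_j$ is initially nonnegative and satisfies
\[
\partial_tw_j-D_j\nabla^2w_j-(Qw)_j+\delta_{j0}[\gamma_S+\alpha(S+\bar S)]w_0\ge0 .
\]
For $C>\max_j\sum_m|Q_{jm}|$ and $\epsilon>0$, the functions $w_j+\epsilon e^{Ct}$ satisfy this inequality strictly. At a first zero of any of them the left side would be nonpositive, so they have no zero. Letting $\epsilon\to0$ gives $S\le\bar S$. Equation~(\ref{gp}) gives $\dot M=\int(rS-\gamma)|\phi|^2dx$, and therefore
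\begin{equation}
\mathcal A\le\bar{\mathcal A}\equiv\sup_{\tau\ge0}\int_0^\tau(r\bar S-\gamma)\,dt .\label{red}
\end{equation}
An upper bound on $\bar{\mathcal A}$ thus holds for every spot shape, interaction strength, diffusion constant and seed.

The bound is sharp. Take a uniform pump and seed, set $\Lambda_j=0$, and let $\rho_c=e^G|\phi(0)|^2$ be the target density. Until $\rho_c$ is reached, depletion adds at most $r\rho_c$ to $\gamma_S$. By the same comparison argument, a condensate forms whenever Eq.~(\ref{ode}), with $\gamma_S$ replaced by $\gamma_S+r\rho_c$, reaches gain $G$. Thresholds calculated from Eq.~(\ref{ode}) are therefore exact for uniform pumping as $\rho_c\to0$. In Sec.~III we work with Eq.~(\ref{ode}) and drop the bars.

\section{Analytical results}

Gain is positive when $S>S_0=\gamma/r$. We define the gain obtained per exciton lost, and its integral,
\begin{equation}
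y(\sigma)=\frac{(r\sigma-\gamma)_+}{\ell(\sigma)},\qquad Y(s)=\int_0^sy(\sigma)\,d\sigma,
\end{equation}
where $(x)_+=\max(x,0)$. The function $Y$ increases strictly and without bound for $s>S_0$. With $L(t)=\int_0^t\ell(S)\,dt'$, conservation of number gives $S\le N-L$, and
\begin{equation}
\mathcal A\le\int y(S)\,dL .\label{yield}
\end{equation}
In an impulsively pumped bare cavity $S=N-L$ and equality holds. Its threshold is $N_{\rm bare}=Y^{-1}(G)$.

\subsection{Linear loss regime}

Let $\alpha=0$, as in the BZS model. Then $y$ is nondecreasing, and Eq.~(\ref{yield}) gives
\begin{equation}
\mathcal A\le\int y(N-L)\,dL\le Y(N).\label{nogo}
\end{equation}
Hence $N_c\ge N_{\rm bare}$ for every reservoir, temperature and pulse shape.

Under steady pumping, an immobile lossless reservoir has no effect on the threshold, whatever the value of $\alpha$. Stationarity requires $(Qu)_j=0$ for $j\ge1$. The columns of $Q$ sum to zero, so $(Qu)_0=0$ as well, and $S$ obeys the equation of the bare cavity. This explains the temperature-independent critical rate in the continuously pumped simulations of BZS.

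\subsection{Rapid exchange regime}

For the next three subsections the pump is impulsive. Consider one mode, and set
\begin{equation}
\kappa=k+k_1,\qquad\theta=\frac{k_1}{\kappa}=\frac1{1+e^{\delta/k_BT}} .
\end{equation}
For large $\kappa$, a fraction $\theta$ of the excitation is in the exciton state. The exciton density is then described by
\begin{equation}
\dot\sigma=-\theta\,\ell(\sigma),\qquad\sigma(0)=\theta N .\label{sigma}
\end{equation}
We justify this limit, with error bounds, in Sec.~III\,D. Changing variables from $t$ to $\sigma$ gives
\begin{equation}
\int_0^\infty(r\sigma-\gamma)_+\,dt=\frac{Y(\theta N)}{\theta}.\label{gain}
\end{equation}
The threshold at any temperature is therefore
\begin{equation}
N_\theta=\frac{Y^{-1}(\theta G)}{\theta}=G\,\frac{s}{Y(s)},\qquad s=Y^{-1}(\theta G).\label{Nth}
\end{equation}
For $\alpha=0$, $Y(s)/s$ increases with $s$. If $\delta>0$, warming then lowers $N_\theta$, which is the trend that BZS observed. However, $N_\theta$ stays above $N_{\rm bare}$.

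Now let $\alpha>0$ and $b=\gamma_S/\alpha S_0$. For $x=s/S_0\ge1$,
\begin{equation}
Y=\frac r\alpha\left[\Big(1+\frac1b\Big)\ln\frac{x+b}{1+b}-\frac{\ln x}{b}\right].
\end{equation}
Since $y\le r/\alpha\sigma$, the bare threshold is exponentially large:
\begin{equation}
N_{\rm bare}\ge S_0\,e^{\alpha G/r}.\label{bare}
\end{equation}
Differentiation shows that $y$ rises to a single maximum $y_m$ at $S_m=S_0(1+\sqrt{1+b})$ and then falls. The function $sy(s)-Y(s)$ vanishes at $S_0$, has derivative $sy'(s)$, and tends to $-\infty$. It therefore has exactly one further zero $s_*$, at which $Y(s)/s$ has its unique maximum:
\begin{equation}
s_*y(s_*)=Y(s_*)\equiv G_* .
\end{equation}
Minimizing Eq.~(\ref{Nth}) over $0<\theta\le1$ gives
\begin{equation}
\boxed{N_{\rm opt}=
\begin{cases}
Y^{-1}(G),&G\le G_*,\\[2pt]
s_*\,G/G_*,&G\ge G_*.
\end{cases}}\label{opt}
\end{equation}
For $G\le G_*$ the best choice is to have no reservoir. For $G>G_*$ we have $N_{\rm opt}<N_{\rm bare}$, and the minimum lies at $\theta=G_*/G$, that is, at
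\begin{equation}
\frac{\delta}{k_BT}=\ln\Big(\frac G{G_*}-1\Big).\label{Topt}
\end{equation}
At fixed $\delta>0$ and $G>2G_*$, the threshold thus falls on warming, reaches a minimum, and rises again.

When annihilation dominates ($b\to0$), $Y=(r/\alpha)(\ln x+1/x-1)$, and $x_*=s_*/S_0$ solves $\ln x_*=2-2/x_*$. This gives $x_*\approx4.922$ and, for $G\ge G_*$,
\begin{equation}
G_*\approx0.797\,\frac r\alpha,\qquad N_{\rm opt}\approx6.177\,S_0\,\frac{\alpha G}r .\label{num}
\end{equation}
As an illustration, for $\alpha G/r=5$ the threshold drops from $402\,S_0$ to $31\,S_0$. With the gap $\delta=20$~meV used by BZS, the optimum is near 140~K. For $\alpha G/r=10$ the reduction is by a factor of about 970.

\subsection{Arbitrary thermal reservoirs}

One might expect a distribution of release times to outperform a single mode. We now prove that it cannot: \emph{for an impulsive pump, every thermal reservoir has $N_c\ge N_{\rm opt}$.}

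The reservoir enters only through the return probability $a(t)=(e^{tQ})_{00}$. Detailed balance makes $Q$ diagonally similar to a symmetric matrix with nonpositive eigenvalues, so\cite{Keilson}
\begin{equation}
a(t)=\sum_ic_ie^{-\mu_it},\qquad c_i,\mu_i\ge0,\quad\sum_ic_i=1 .\label{cm}
\end{equation}
In particular, $a$ is nonincreasing. The total excitation $n=\sum_ju_j$ obeys $\dot n=-\ell(S)$ and $n(0)=N$, so it is positive and nonincreasing. Variation of constants gives
\begin{equation}
S(t)=Na(t)-\int_0^ta(t-t')\,\ell(S(t'))\,dt' .\label{volt}
\end{equation}
This is a Riccati--Volterra equation, a type that has been studied for a given kernel in probability theory.\cite{AbiJaber,Friesen} Our task is to optimize over the kernel.

Let $X(t)=\int_0^tS\,dt'$ and $W(t)=\int_0^tn\,dt'$. Integrating Eq.~(\ref{volt}), and then integrating by parts,
\begin{align}
X(t)&=\int_0^ta(t')\,n(t-t')\,dt'\nonumber\\
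&=W(t)+\int_0^t\dot a(t')\,W(t-t')\,dt' .\label{X}
\end{align}
Set $W=0$ for negative arguments. For $t>0$,
\begin{equation}
\frac{X(t)}{W(t)}=1-\int_0^\infty|\dot a(t')|\,\frac{W(t-t')}{W(t)}\,dt' .
\end{equation}
Because $n$ is positive and nonincreasing, $W$ is concave and hence log-concave. Thus $W(t-t')/W(t)$ is nondecreasing in $t$ for each $t'$. It follows that $X/W$ is nonincreasing, with values in $(0,1]$.

Fix a time $\tau>0$. For any $\theta\in(0,1]$, let $\sigma$ solve Eq.~(\ref{sigma}) and define
\begin{align}
E(t)&=X(t)-\theta W(t),\\
\psi(t)&=\frac{\sigma(t)-\sigma(\tau)}{\ell(\sigma(t))},\qquad f(t)=1-\ell'(\sigma)\,\psi .
\end{align}
Here $\psi$ is the adjoint variable of Eq.~(\ref{sigma}), used as in the sufficiency arguments of optimal control.\cite{Mangasarian} On $[0,\tau]$ we have $\psi\ge0$ and $\dot\psi=-\theta f$, with $\psi(\tau)=0$ and $f(\tau)=1$. Moreover,
\begin{equation}
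1-f=\frac{\gamma_S+2\alpha\sigma}{\gamma_S+\alpha\sigma}\left(1-\frac{\sigma(\tau)}{\sigma}\right).
\end{equation}
Both factors are nonnegative and nondecreasing in $\sigma$, and $\sigma$ decreases in time. Hence $\dot f\ge0$.

All integrals in the next three equations run over $[0,\tau]$. Using $S=\theta n+\dot E$ and $E(0)=0$, integration by parts gives
\begin{align}
\int fS&=-\int\dot\psi\,n+\int f\dot E\nonumber\\
&=N\psi(0)-\int\psi\,\ell(S)+E(\tau)-\int\dot fE .
\end{align}
Adding $\int\psi\,\ell'(\sigma)S$ to both sides,
\begin{align}
X(\tau)={}&N\psi(0)+\int\psi\,[\ell'(\sigma)S-\ell(S)]\nonumber\\
&+E(\tau)-\int\dot fE .
\end{align}
The same calculation applies to $\sigma$ itself, with $n=\sigma/\theta$ and $E=0$. Subtracting the two results, we obtain the identity
\begin{equation}
\int\sigma-X(\tau)=\alpha\int\psi\,(S-\sigma)^2+\int\dot fE-E(\tau).\label{id}
\end{equation}

Now choose $\theta=X(\tau)/W(\tau)$. Then $E(\tau)=0$, and $E\ge0$ on $[0,\tau]$ because $X/W$ is nonincreasing. The right side of Eq.~(\ref{id}) is therefore nonnegative. By Eq.~(\ref{gain}), $rX(\tau)-\gamma\tau\le Y(\theta N)/\theta$. Since $\tau$ was arbitrary,
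\begin{equation}
\boxed{\mathcal A\le\max_{0<\theta\le1}\frac{Y(\theta N)}{\theta}.}\label{main}
\end{equation}
The right side reaches $G$ only if $N\ge N_{\rm opt}$, which proves the claim. By Eq.~(\ref{red}), it holds for the full system (\ref{gp})--(\ref{rd}).

\subsection{Finite exchange regime}

We next show that one mode approaches this bound. For $J=1$ and $\theta=k_1/\kappa$,
\[
a(t)=\theta+(1-\theta)e^{-\kappa t},\qquad\dot u_1=\kappa(S-\theta n).
\]
Thus $E=u_1/\kappa$ lies between $0$ and $N/\kappa$. Equation~(\ref{id}) then gives $\mathcal A\le Y(\theta N)/\theta+rN/\kappa$.

For a lower bound, assume $\kappa\ge\gamma_S$. Equation~(\ref{volt}) and $a(t-t')\ge a(t)$ imply $S\le an$, so
\[
\frac d{dt}\frac1n\le\frac{\gamma_Sa}n+\alpha a^2 .
\]
Let $B(t)=(1-\theta)e^{-\kappa t}/\kappa\le1/\kappa$, so that $\int_{t'}^ta\le\theta(t-t')+B(t')$. Integrating the differential inequality,
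\[
\frac{e^{-\gamma_S\theta t}}{n(t)}\le\frac{e^{\gamma_S/\kappa}}N+\alpha\int_0^ta^2e^{\gamma_SB}e^{-\gamma_S\theta t'}dt' .
\]
The excess $a^2e^{\gamma_SB}-\theta^2$ is nonnegative and at most $e^{\gamma_S/\kappa}(a^2-\theta^2+\theta^2\gamma_SB)$. Its integral over all time is at most
\[
\frac{e^{\gamma_S/\kappa}}\kappa\left[\frac{(1-\theta)(1+3\theta)}2+\theta^2(1-\theta)\frac{\gamma_S}\kappa\right].
\]
The bracket does not exceed $\frac23+\frac4{27}<1$. Defining $1/N'=e^{\gamma_S/\kappa}(1/N+\alpha/\kappa)$, we find
\[
\frac{e^{-\gamma_S\theta t}}{n(t)}\le\frac1{N'}+\alpha\theta^2\int_0^te^{-\gamma_S\theta t'}dt' .
\]
The right side equals $\theta e^{-\gamma_S\theta t}/\sigma(t)$, where $\sigma$ solves Eq.~(\ref{sigma}) with $N'$ in place of $N$. Hence $X\ge\theta W\ge\int_0^t\sigma$, and
\begin{equation}
\frac{Y(\theta N')}\theta\le\mathcal A\le\frac{Y(\theta N)}\theta+\frac{rN}\kappa .\label{two}
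\end{equation}
This justifies Eq.~(\ref{Nth}) as $\kappa\to\infty$. For $G>G_*$ and $\theta=G_*/G$ it gives, for uniform pumping and a weak seed,
\begin{equation}
N_{\rm opt}\le N_c\le\left[\frac{e^{-\gamma_S/\kappa}}{N_{\rm opt}}-\frac\alpha\kappa\right]^{-1},\label{finite}
\end{equation}
whenever the bracket is positive. Equation~(\ref{opt}) is thus the exact infimum over all thermal reservoirs, and it is approached once $\kappa\gg\gamma_S+\alpha N_{\rm opt}$.

Fast capture is also necessary. For any reservoir let $K=-Q_{00}$ be the total capture rate, and define $\Phi$ by $\Phi(0)=0$ and
\[
\Phi'(\sigma)=\frac{(r\sigma-\gamma)_++y_mK\sigma}{\ell(\sigma)+K\sigma}\le y_m .
\]
Equation~(\ref{ode}) shows that the nonnegative quantity $\Phi(S)+y_m\sum_{j\ge1}u_j$ decreases at a rate of at least $(rS-\gamma)_+$. Hence
\begin{equation}
\mathcal A\le\Phi(N)\le\frac{r+y_mK}\alpha\ln\Big(1+\frac{\alpha N}{\gamma_S+K}\Big).
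\end{equation}
At fixed $K$, the threshold remains exponential in $G$ for large $G$.

\subsection{Arbitrary pulses and reservoirs}

Finally, we drop both detailed balance and impulsive pumping. For $\alpha>0$, Eq.~(\ref{yield}) gives
\begin{equation}
N_c\ge G/y_m .\label{floor}
\end{equation}
A shaped pump that holds a bare cavity at $S=S_m$ needs $N=S_m+G/y_m$, so the slope in Eq.~(\ref{floor}) cannot be improved.

To compare this floor with Eq.~(\ref{opt}), put $\xi=\sigma/S_m$ and $m=S_m/S_0\ge2$. The quadratic $y_m\ell(\sigma)-(r\sigma-\gamma)$ has a double zero at $S_m$ and equals $\gamma$ at $\sigma=0$. It is therefore $\gamma(\xi-1)^2$, and
\[
\frac y{y_m}=\frac{(m\xi-1)_+}{(m\xi-1)_++(\xi-1)^2}.
\]
This is nondecreasing in $m$ at each $\xi$. The ratio $G_*/(s_*y_m)$ is the largest average of this function over intervals starting at $\xi=0$, so it is smallest at $m=2$, that is, at $b=0$. There $y_m=r/4\alpha S_0$. Using Eq.~(\ref{num}), we obtain for all material parameters and all $G\ge G_*$
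\begin{equation}
N_{\rm opt}<1.55\,G/y_m .
\end{equation}

\section{Stability analysis}

We now ask whether a reservoir changes the stability of a steadily pumped condensate. Take uniform $p$, $g,g_R\ge0$, and a connected thermal reservoir that is lossless and immobile. The steady state has $S=S_0$ and $|\phi|^2=\rho=[p-\ell(S_0)]/\gamma>0$.

Write the relative perturbation of $\phi$ as $A+iP$, with $A$ and $P$ real. For a mode proportional to $e^{zt+i\mathbf q\cdot\mathbf x}$, with $\varepsilon=\eta q^2>0$, linearization gives
\begin{align*}
zA&=\varepsilon P+\tfrac r2\,\delta S,\\
-zP&=(\varepsilon+2g\rho)A+g_R\,\delta S,\\
\chi(z)\,\delta S&=-2\gamma\rho A .
\end{align*}
We have eliminated the reservoir variables, which is allowed for ${\rm Re}\,z\ge0$ because the reservoir block of $Q$ has negative eigenvalues. The result is
\[
\chi(z)=\Gamma_q+\Big[\sum_i\frac{c_i}{z+\mu_i}\Big]^{-1},\quad\Gamma_q=\ell'(S_0)+r\rho+D_0q^2 .
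\]
With $\omega_B^2=\varepsilon(\varepsilon+2g\rho)$, the dispersion relation is
\begin{equation}
\chi(z)\,(z^2+\omega_B^2)=\gamma\rho\,(2\varepsilon g_R-rz).\label{disp}
\end{equation}

Suppose a root has $\vartheta=\arg z\in(0,\pi/2]$. The right side is nonzero, with argument in $[\pi+\vartheta,2\pi)$. On the left, $0<\arg\chi<\pi/2$ and $0\le\arg(z^2+\omega_B^2)\le2\vartheta$, so the argument lies in $(0,\pi+\vartheta)$. This is a contradiction. Since nonreal roots come in conjugate pairs, every root with ${\rm Re}\,z\ge0$ is real.

For real $z\ge0$, the left side of Eq.~(\ref{disp}) increases without bound and the right side decreases. Also $\chi(0)=\Gamma_q$, since one $\mu_i$ vanishes and has $c_i>0$. The mode therefore decays if and only if
\begin{equation}
(\varepsilon+2g\rho)\,\Gamma_q>2g_R\gamma\rho .\label{stab}
\end{equation}
This condition does not involve $Q$. For $\alpha=D_0=0$ it is the criterion that Smirnov \emph{et al.}\cite{Smirnov} derived for the model of Wouters and Carusotto,\cite{Wouters} which has no storage reservoir. Such a reservoir leaves the stability boundary unchanged for any number of modes. Because $\chi(z)\ge\Gamma_q+z$ for $z>0$, it can only slow the growth of an unstable mode.

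\section{Discussion}

We have determined when a reservoir lowers the condensation threshold, and by how much. With linear loss it cannot improve on the impulsively pumped bare cavity, so the conclusion of BZS holds only as a comparison between warm and cold reservoirs. With annihilation and $G>G_*$, the exponential threshold (\ref{bare}) can be replaced by the linear law (\ref{opt}). Additional thermal modes cannot improve on one optimally tuned mode. Equations~(\ref{Nth}) and (\ref{Topt}) predict a minimum of the threshold as a function of $\delta/k_BT$, provided the other rates are held fixed.

The lower bounds on the threshold hold for lossy reservoirs, but attaining them requires a long lifetime. If the reservoir decays at a rate $\gamma_v$, then $e^{-\gamma_vt}\bar u$ is a subsolution, so $S\ge e^{-\gamma_vt}\bar S$ in the uniform weak-seed limit. For $b\to0$, integrating Eq.~(\ref{sigma}) shows that the optimal gain accumulates over a time $G/\gamma$. The amplification at $N_{\rm opt}$ in the rapid exchange limit is then at least $G(1-2G\gamma_v/\gamma)$. It thus suffices that the reservoir live much longer than $G$ polariton lifetimes and not itself annihilate. A vibron that carries a cavity photon is unlikely to meet this condition. Rapidly exchanging dark excitons, shallow traps or charge-transfer states are better candidates.

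Our results apply to the mean-field model (\ref{gp})--(\ref{rd}) with a seeded condensate, and we have not fitted its parameters to a material. They do not restrict vibrational mechanisms that increase $r$ itself,\cite{Mazza,Strashko,Fowler} or cavity effects that reduce $\alpha$.\cite{Sokolovskii} Given the values of $r$ and $\alpha$ that those mechanisms provide, Eq.~(\ref{opt}) states how much more can be gained by storing the excitation.

\begin{thebibliography}{99}
\bibitem{Kasprzak} J. Kasprzak \emph{et al.}, Nature \textbf{443}, 409 (2006).
\bibitem{KC} S. K\'ena-Cohen and S. R. Forrest, Nat. Photonics \textbf{4}, 371 (2010).
\bibitem{Review} J. Keeling and S. K\'ena-Cohen, Annu. Rev. Phys. Chem. \textbf{71}, 435 (2020).
\bibitem{Akselrod} G. M. Akselrod, Y. R. Tischler, E. R. Young, D. G. Nocera, and V. Bulovi\'c, Phys. Rev. B \textbf{82}, 113106 (2010).
\bibitem{Sokolovskii} I. Sokolovskii, B. S. Humphries, J. Blumberger, and G. Groenhof, arXiv:2605.18998 (2026).
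\bibitem{BZS} E. R. Bittner, S. Zaster, and C. Silva, arXiv:1206.2906 (2012).
\bibitem{Mazza} L. Mazza, S. K\'ena-Cohen, P. Michetti, and G. C. La Rocca, Phys. Rev. B \textbf{88}, 075321 (2013).
\bibitem{Kumar} E. J. Kumar \emph{et al.}, arXiv:2505.08674 (2025).
\bibitem{Strashko} A. Strashko, P. Kirton, and J. Keeling, Phys. Rev. Lett. \textbf{121}, 193601 (2018).
\bibitem{Fowler} P. Fowler-Wright, B. W. Lovett, and J. Keeling, Phys. Rev. Lett. \textbf{129}, 173001 (2022).
\bibitem{Antonelli} P. Antonelli, P. Markowich, R. Obermeyer, J. Sierra, and C. Sparber, arXiv:1810.05928 (2018).
\bibitem{Nakanotani} H. Nakanotani, T. Furukawa, and C. Adachi, Adv. Opt. Mater. \textbf{3}, 1381 (2015).
\bibitem{Keilson} J. Keilson, \emph{Markov Chain Models: Rarity and Exponentiality} (Springer, New York, 1979).
\bibitem{AbiJaber} E. Abi Jaber, M. Larsson, and S. Pulido, Ann. Appl. Probab. \textbf{29}, 3155 (2019).
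\bibitem{Friesen} M. Friesen, S. Gerhold, and K. Wiedermann, arXiv:2606.07290 (2026).
\bibitem{Mangasarian} O. L. Mangasarian, SIAM J. Control \textbf{4}, 139 (1966).
\bibitem{Smirnov} L. A. Smirnov, D. A. Smirnova, E. A. Ostrovskaya, and Yu. S. Kivshar, Phys. Rev. B \textbf{89}, 235310 (2014).
\bibitem{Wouters} M. Wouters and I. Carusotto, Phys. Rev. Lett. \textbf{99}, 140402 (2007).
\end{thebibliography}

\end{document}
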